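\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Roughness of stylolites in three dimensions:
a logarithmic bound for non local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Langevin model of stylolite growth (surface tension, long
range elasticity and quenched disorder) for a two-dimensional surface in a
three-dimensional rock. We prove that, up to and including the depinning
threshold, the peak-to-peak amplitude of a surface of size $L$ is at most of
order $\ln^2L$. The large scale roughness exponent of the model is thus
$\zeta_1=0$, and not the measured $0.5$. The bound holds for bounded short
range disorder of any strength, and it covers every surface visited by the
extremal growth rule. Heterogeneities that persist along the growth
direction restore a power law, whose exponent we obtain exactly.
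\end{abstract}

\maketitle

Stylolites are serrated seams that pressure dissolution leaves in
sedimentary rocks. {\it Schmittbuhl, Renard and Gratier} \cite{SRG} mapped
an opened stylolite and found two self-affine regimes, with exponents
$\zeta_2\approx1.1$ below a millimeter and $\zeta_1\approx0.5$ above. They
modeled the seam as an elastic line in a quenched disorder, in which surface
tension and long range stresses exchange roles at
$\lambda^*=\gamma E/[(1-\nu^2)\sigma_0^2]$. Here $\gamma$ is the surface
energy, $E$ and $\nu$ are the elastic constants, and $\sigma_0$ is the
stress. With a revised expression for $\lambda^*$ \cite{SRGT,Rolland}, this
crossover has become a gauge of past stresses \cite{Review}.

However, the model has not been brought under control in the geometry of the
rock. First, the exponent $\zeta_1\approx0.39$ that is compared with the data
belongs to a line \cite{RK}. The authors of Ref.~\cite{SRG} suggested that a
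full 3D model might account for the difference, and left that computation
open. Second, the functional renormalization group points the other way. A
surface with long range elasticity is at its upper critical dimension
\cite{LWC}. There the perturbative flow, solved for local elasticity and
expected to carry over, predicts a width of order $(\ln L)^{1/3}$
\cite{FS,LW}. Third, the rigorous results that we know of do not reach the
threshold. They construct pinned states at small force \cite{DST,DJ}, or
they treat ground states with local elasticity \cite{DEHP,DEP}.

In this letter we settle the 3D question by a proof that uses no small
parameter. The first part defines the model, states a logarithmic bound on
its roughness and draws the consequences for stylolites. The second part
gives the derivation. It rests on an inequality that compares the response
of the surface with a random walk.

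The mean plane is a periodic $L\times L$ lattice of $N=L^2$ cells, with
$L\ge3$. The cell size and the surface tension are set to one. The force on
cell $x$ at height $z_x$ is
\begin{equation}
F_x=f-(Kz)_x+\eta_x(z_x),
\label{force}
\end{equation}
where $f$ is the uniform drive and
\begin{gather}
(Kz)_x=\sum_{y\ne x}c_{x-y}(z_x-z_y),\nonumber\\
c_x={\bf 1}_{|x|=1}+\frac{b_x}{\lambda^*|x|^3}.
\label{kernel}
\end{gather}
Here $|x|$ is the periodic distance, $\lambda^*\ge1$, and $b_x=b_{-x}$ lies
between two positive constants $b_0$ and $b_1$. The value $b_x=1/2\pi$ gives
the 3D counterpart of the principal value integral of Ref.~\cite{SRG}, and
other choices allow for anisotropy. The Fourier symbol is
$K(q)=\sum_xc_x(1-\cos q\cdot x)$. Splitting this sum at $|x|=1/|q|$ shows
that it lies between two constant multiples of $q^2+|q|/\lambda^*$. Below,
$C$ denotes constants that depend only on $b_0$ and $b_1$.

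The columns $\eta_x(\cdot)$ are independent and identically distributed.
Each is stationary in $z$, lower semicontinuous, and bounded by
$|\eta|\le M$. Each also loses memory over a length $r\ge1$: given the column
up to any height $z$, its law from $z+\rho$ upwards is within total
variation distance $e^{1-\rho/r}$ of its unconditioned law. Any finite range
of dependence is allowed. A surface is {\it pinned} at force $f$ if
$F_x\le0$ for all $x$.

We treat two growth rules, both irreversible. The Langevin rule is
$dz_x/dt=\max(F_x,0)$, for a locally Lipschitz noise. The extremal rule is
the algorithm of Ref.~\cite{SRG}. The cell with the largest force advances
by an amount uniform in $[0,1]$, and draws a new value of $\eta$, uniform in
$[0,1]$.

To fit the extremal rule into our setting, we place in each column a
stationary renewal process of pins with these gaps and values. Cells start
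on pins. Between pins we put $\eta=M$, with $M\ge1+\sum_xc_x$. The loss of
memory holds by Doeblin's condition. If the surface is not pinned at force
$f$, the selected cell has $F_x>0$. Our choice of $M$ then keeps $F_x>0$
until the next pin is reached.

Let $\bar z$ be the mean height and $W=\max_xz_x-\min_xz_x$ the amplitude.
Set $\mu=b_0/(\lambda^*L)$. Our result is the following.

{\it Theorem. For $H\ge1$ and $0<p\le1/2$ there are a deterministic force
$f_L$ and a deterministic length $\Delta\ge1$, with}
\begin{equation}
\Delta\le C\Big[M\lambda^{*2}\ln\Big(e+\frac{L}{\lambda^*}\Big)+r\Big]
\ln\frac{LH}{p},
\label{Delta}
\end{equation}
{\it such that all the following hold with probability at least $1-p$.}

{\it (a) No surface with $|\bar z|\le H$ is pinned at $f_+=f_L+2\mu\Delta$.
Within distance $\Delta$ of each plane $z=w$, $|w|\le H$, there is a surface
pinned at $f_-=f_L-\mu\Delta$.}

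{\it (b) If the Langevin rule, started from $z=0$ at any force, tends to a
pinned surface with $\bar z\le H$, that surface has $W\le5\Delta$.}

{\it (c) If the extremal rule starts from any surface with heights in
$[-H,0]$, every visited surface with $7\Delta\le\bar z\le H$ has
$W\le12\Delta$. If the initial heights are in $[-1,0]$, this holds for every
visited surface with $\bar z\le H$.}

Taking $H$ and $1/p$ to be any fixed powers of $L$ gives $W=O(\ln^2L)$. By
Parseval's identity, the total weight of the power spectrum is at most $W^2$.
A regime $P(k)\sim k^{-1-2\zeta_1}$ extending to $k\sim1/L$ would have a
weight of order $L^{2\zeta_1}$, so no positive exponent is possible:
\begin{equation}
\zeta_1=0 .
\end{equation}
Going to three dimensions therefore moves the model away from the
measurements. Statement (a) also locates the threshold within a window of
order $(\ln^2L)/L$. Statement (c) shows that roughness inherited from the
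initial surface is erased once the mean height is $7\Delta$ above the highest
initial point.

The theorem also shows how a power law can arise. Add to Eq.~(\ref{force}) a
force $g_x$ that does not depend on $z$ and is independent of $\eta$.
Let $\psi$ be the solution of $K\psi=g-\bar g$ with zero mean. The surface
$z-\psi$ obeys the original rule, with each column of noise translated by
$\psi_x$, and this noise has the original law. Start the extremal rule from
heights in $[-1,0]$, and take $H\ge2\|\psi\|_\infty+1$. Then (c) gives, with
probability at least $1-p$,
\begin{equation}
\|z-\bar z-\psi\|_\infty\le12\Delta
\label{inherit}
\end{equation}
for all visited surfaces with $\|\psi\|_\infty+7\Delta\le\bar z\le H$.

Up to this logarithmic remainder, the stylolite is the linear image of $g$
through the filter $1/K(q)$. If $g$ has a spectrum $|q|^{\alpha-2}$ with
$0<\alpha<2$, then $\psi$ has the spectrum $|q|^{\alpha-2}/K(q)^2$. Its mean
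square width is of order $L^{2-\alpha}$, which dominates the remainder, so
that $\zeta_1=1-\alpha/2$. Within this family, the measured exponent requires
$\alpha=1$, that is, lateral correlations decaying as $1/|x|$.

The second part of the letter proves the theorem. We use two classical
tools, the no-passing rule of {\it Middleton} \cite{Middleton} and the
statistical tilt symmetry \cite{SVBO,NF}, and we rederive what we need of
them. Inequalities between surfaces hold cell by cell, and a number added to
a surface is added to every cell.

We first turn the free surface into a confined one. Any two cells are
coupled by at least $b_0/(\lambda^*L^3)=\mu/N$. Hence the symmetric matrix
$A_{xy}=K_{xy}+\mu/N$ has nonpositive off-diagonal entries, and
\begin{equation}
F_x=f+\mu\bar z-(Az)_x+\eta_x(z_x).
\label{split}
\end{equation}
The rows of $A$ sum to $\mu$, and its diagonal is a constant $a\le C$.
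Equation~(\ref{split}) describes a surface held by a spring, as in the
protocol of Ref.~\cite{RLW}. Here the spring is part of the long range
interaction, and it is attached to the mean height.

The numbers $\pi_{xy}=-A_{xy}/a$, $y\ne x$, are the jump probabilities of a
walk $Y_n$ that dies with probability $\mu/a$ at each step. With $G=A^{-1}$,
the mean number of visits to $y$ from $x$ is $aG_{xy}\ge0$. Moreover
$\mu\sum_xG_{xy}=1$. The eigenvalues of $A$ are $\mu$ and the $K(q)$ with
$q\neq0$, so
\begin{align}
I\equiv\sum_yG_{xy}^2
&\le\frac{1}{N\mu^2}
+C\int_{1/L}^\infty\frac{q\,dq}{(q^2+q/\lambda^*)^2}\nonumber\\
&\le C\lambda^{*2}\ln(e+L/\lambda^*).
\label{bubble}
\end{align}
This estimate is the source of the first logarithm. We set $J=2MaI$.

For a force field $h$, call $z$ {\it $h$-stable} if
$h_x-(Az)_x+\eta_x(z_x)\le0$ for all $x$. The signs of the entries of $A$
give the contact rule: if $z\le v$ and $z_x=v_x$, then $(Az)_x\ge(Av)_x$. The
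same is true of $K$. Consequently the minimum of two $h$-stable surfaces is
$h$-stable. The set of $h$-stable surfaces is closed, is bounded below by
$G(h-M)$, and contains $G(h+M)$. It therefore has a least element $u(h)$,
which is nondecreasing in $h$ and in $\eta$.

A change of variables gives the tilt symmetry
\begin{equation}
u(h+A\psi;\eta)=\psi+u(h;\eta^\psi),
\label{tilt}
\end{equation}
where $\eta^\psi_x(z)=\eta_x(z+\psi_x)$ has the same law as $\eta$ for every
deterministic $\psi$. Fix a cell $o$ and define the advance
$D(h)=u_o(h)-u_o(0)$. By Eq.~(\ref{tilt}), $u_o(h'+h)-u_o(h')$ has the law of
$D(h)$ for every $h'$, and its mean is $(Gh)_o$. With monotonicity, this gives
\begin{equation}
\mathbb E|u_o(h)-u_o(h')|\le\sum_xG_{ox}|h_x-h'_x| .
\label{cont}
\end{equation}

The central step is to bound the fluctuations of $D$. Let
$R_n=\{Y_0,\dots,Y_n\}$. For a function $\Psi$ of sets of cells, put
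\begin{equation}
\langle\Psi(R)\rangle_x=\frac1a\sum_{n\ge0}
{\bf E}_x\big[{\bf 1}_{Y_n=o}\,\Psi(R_n)\big],
\end{equation}
where ${\bf E}_x$ averages over the walk started at $x$. Since
$\langle1\rangle_x=G_{xo}$, the bracket
$\langle\cdot\rangle=\mu\sum_x\langle\cdot\rangle_x$ is an average over a
random set $R$, independent of the noise. Write $\partial_x$ for
$\partial/\partial h_x$. We claim that for every convex $C^1$ function
$\varphi$,
\begin{equation}
\partial_x\,\mathbb E\varphi(D(h))\le
\big\langle\mathbb E\varphi'(D(h+2M{\bf 1}_R))\big\rangle_x .
\label{key}
\end{equation}
This is meant in integrated form, along any segment on which no component of
$h$ decreases. It plays the role of the tree-graph inequality of
{\it Aizenman and Newman} for percolation \cite{AN}.

To prove it, let $u^S$ be the least $0$-stable surface when the columns in a
set $S$ are replaced by the constant $-M$. This surface does not depend on
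the noise in $S$, decreases as $S$ grows, and satisfies
$u^S\ge u(-2M{\bf 1}_S)$. Define
\begin{align*}
\Phi_S(h)&=\mathbb E\varphi(u_o(h)-u_o^S),\\
\Pi_S(h)&=\mathbb E\varphi'(u_o(h)-u_o^S).
\end{align*}
These functions are continuous, by Eq.~(\ref{cont}) and the local
boundedness of $u$. We convolve them in $h$ with a smooth, nonnegative,
compactly supported kernel, so that they can be differentiated.

If $y\in S$, translating column $y$ leaves $u^S$ unchanged. With $e_y$ the
unit vector at $y$, Eq.~(\ref{tilt}) then gives, before smoothing,
\[
\Phi_S(h+tAe_y)=\mathbb E\varphi(u_o(h)+t\delta_{yo}-u_o^S).
\]
Differentiating the smoothed identity at $t=0$ yields
\begin{equation}
\partial_y\Phi_S=\frac{\delta_{yo}}{a}\Pi_S
+\sum_{x\ne y}\pi_{yx}\,\partial_x\Phi_S ,\qquad y\in S.
\label{harm}
\end{equation}
If $S\subset S'$, then $u_o^{S'}\le u_o^S$, and by convexity
$\varphi(t-u_o^{S'})-\varphi(t-u_o^S)$ is nondecreasing in $t$. Since $u_o(h)$
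is nondecreasing in $h$,
\begin{equation}
\partial_x\Phi_S\le\partial_x\Phi_{S'}\quad\text{for all }x.
\label{grow}
\end{equation}

Starting from $\partial_x\Phi_\emptyset$, we apply Eq.~(\ref{grow}) to add the
current cell to $S$, then Eq.~(\ref{harm}) to make one step of the walk, and
repeat. After $n$ steps the remainder is at most
$(1-\mu/a)^n\max_{S,y}|\partial_y\Phi_S|$, which tends to zero. Hence
$\partial_x\Phi_\emptyset\le\langle\Pi_R\rangle_x$. We integrate this along the
segment and remove the smoothing. Finally, $\varphi'$ is nondecreasing, so
\begin{align*}
\Pi_S(h)&\le\mathbb E\varphi'\big(u_o(h)-u_o(-2M{\bf 1}_S)\big)\\
&=\mathbb E\varphi'(D(h+2M{\bf 1}_S)).
\end{align*}
This proves Eq.~(\ref{key}).

We use Eq.~(\ref{key}) twice. The first use shows that large advances are
rare. Put $\theta=1/(4J)$ and consider
\begin{equation}
(A\chi)_x=\theta\delta_{xo}+2Ma\chi_x^2 .
\label{inst}
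\end{equation}
This has the form of the instanton equation of the Brownian force model
\cite{DLW}, which serves here as an upper bound. The iteration
$\chi\mapsto G(\theta e_o+2Ma\chi^2)$, started from zero, is increasing.
Each column of $G$ has Euclidean norm $\sqrt I$, so the norm of the new
iterate is at most $\sqrt I(\theta+2Ma\|\chi\|_2^2)$. If
$\|\chi\|_2\le2\theta\sqrt I$, then $2Ma\|\chi\|_2^2\le4J\theta^2=\theta$, and
the new iterate obeys the same bound. The limit is therefore a solution
$\chi\ge0$. Summing Eq.~(\ref{inst}) over $x$ gives $\mu\sum_x\chi_x\le2\theta$.

Because $1-t\le e^{-t}$, Eq.~(\ref{inst}) implies
\[
\chi_x\ge e^{2M\chi_x}\Big(\frac\theta a\delta_{xo}
+\sum_{y\ne x}\pi_{xy}\chi_y\Big).
\]
Iterating along the walk, and then summing over $x$, we obtain
\begin{equation}
\theta\big\langle e^{2M\chi\cdot{\bf 1}_R}\big\rangle_x\le\chi_x,
\qquad
\big\langle e^{2M\chi\cdot{\bf 1}_R}\big\rangle\le2 .
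\label{chi}
\end{equation}

Let $\varphi_j(t)=\sum_{i=0}^j(\theta t)^i/i!$ for $t\ge0$, continued
linearly to $t<0$. It is convex and $C^1$, and
$\varphi_j'=\theta\varphi_{j-1}$ for $t\ge0$. Suppose that
$\mathbb E\varphi_{j-1}(D(h))\le e^{\chi\cdot h}$ for all $h\ge0$, as is true
for $j=1$. Since $D(h)\ge0$ for $h\ge0$, Eqs.~(\ref{key}) and (\ref{chi}) give
\[
\mathbb E\varphi_j(D(h))\le1+\int_0^1(\chi\cdot h)\,e^{t\chi\cdot h}dt
=e^{\chi\cdot h}.
\]
By induction and monotone convergence,
\begin{equation}
\mathbb Ee^{\theta D(h)}\le e^{\chi\cdot h},\qquad h\ge0 .
\label{upper}
\end{equation}

The second use shows that a cell rarely fails to move. The function
${\cal L}(h)=\mathbb Ee^{-\theta D(h)}$ is positive and nonincreasing, with
${\cal L}(0)=1$. Take $\varphi(t)=e^{-\theta t}$ in Eq.~(\ref{key}), and
integrate from $h$ to $h+\mu s_0$ with $s_0=60J=15/\theta$. This gives
\[
0\le{\cal L}(h+\mu s_0)\le{\cal L}(h)
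-15\big\langle{\cal L}(h+\mu s_0+2M{\bf 1}_R)\big\rangle .
\]
Let $s=ns_0$ and $\xi=2M\sum_{i=1}^n{\bf 1}_{R^i}$, where the $R^i$ are
independent copies of $R$. Using the last inequality $n$ times gives
$\langle{\cal L}(\mu s+\xi)\rangle\le15^{-n}$.

The difference $D(\mu s+\xi)-D(\mu s)$ has the law of $D(\xi)$. By
Eqs.~(\ref{upper}) and (\ref{chi}),
$\langle\mathbb Ee^{\theta D(\xi)}\rangle\le2^n$. The Cauchy-Schwarz
inequality now removes $\xi$:
\[
\mathbb Ee^{-\theta D(\mu s)/2}\le(2/15)^{n/2}\le e^{-n}.
\]
For $\rho>0$, let ${\cal G}$ be the event $u(\mu s)\ge u(0)+2\rho$, on which
every cell has advanced by at least $2\rho$. Markov's inequality and a sum
over cells give
\begin{equation}
\mathbb P({\cal G}^c)\le Ne^{\rho/4J-n}.
\label{sweep}
\end{equation}

A surface that has moved everywhere lies in fresh disorder. This turns
Eq.~(\ref{sweep}) into a bound on the heights themselves. Let $V$ be $u(0)$
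rounded up, cell by cell, to multiples of $\rho$. The event $u(0)\le v$ says
that some $0$-stable surface lies below $v$, so it depends only on the noise
at or below $v$. The same then holds for the event $V=v$.

Fix a level $t$ and let $Q$ be the event $u_o(\mu s)\le t$. Let $Q_v$ be the
event that some $\mu s$-stable surface $z\ge v+\rho$ has $z_o\le t$. Then $Q_v$
is contained in $Q$, is empty unless $v_o<t$, and depends only on the noise at
or above $v+\rho$. By the loss of memory in the $N$ independent columns,
\[
\mathbb P(Q_v\,|\,V=v)\le\mathbb P(Q)+Ne^{1-\rho/r}.
\]
On ${\cal G}$, the event $Q$ implies $Q_V$. Summing over $v$ with $v_o<t$,
\[
\mathbb P(Q)\le\mathbb P({\cal G}^c)+Ne^{1-\rho/r}
+\mathbb P(u_o(0)<t)\,\mathbb P(Q).
\]

For $T>0$, choose $\rho=r(T+1)$ and $n=\lceil T+\rho/4J\rceil$. Then
$s\le B\equiv(60J+15r)(T+1)$. By Eq.~(\ref{tilt}), $u_o(\mu s)$ has the law of
$u_o(0)+s$. The last inequality therefore gives
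\begin{equation}
\mathbb P(u_o(0)\ge t)\;\mathbb P(u_o(0)\le t-s)\le2Ne^{-T}.
\label{product}
\end{equation}
Let $w_0$ be a median of $u_o(0)$, which is the same for all cells. Taking
$t=w_0$ and $t=w_0+s$ yields
$\mathbb P(|u_o(0)-w_0|\ge B)\le8Ne^{-T}$.

Define $f_L=-\mu w_0$, $U(w)=u(f_L+\mu w)$ and $\Delta=2B$. The surface $U(w)$
has the law of $u(0)-w_0+w$, and it is nondecreasing in $w$. We apply the last
estimate to all cells, and to a grid of at most $12H$ values of $w$ with
spacing $B$. With probability at least $1-96HN^2e^{-T}$,
\begin{equation}
\|U(w)-w\|_\infty\le\Delta\quad\text{for all }|w|\le H+2\Delta .
\label{flat}
\end{equation}
The choice $T=\ln(96HN^2/p)$, together with Eq.~(\ref{bubble}), gives
Eq.~(\ref{Delta}).

The rest of the proof is deterministic and assumes Eq.~(\ref{flat}). By
Eq.~(\ref{split}), a surface $z$ is pinned at $f$ exactly when it is
$(f+\mu\bar z)$-stable. In that case $z\ge U(\bar z+(f-f_L)/\mu)$. For
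$|\bar z|\le H$ and $f=f_+$ this would give $z\ge\bar z+\Delta$, which is
impossible. For $f=f_-$ it gives
\begin{equation}
\min_xz_x\ge\bar z-2\Delta\quad\text{if $z$ is pinned at $f_-$}.
\label{low}
\end{equation}
Conversely, $U(w)$ is pinned at $f_L+\mu(w-\bar U(w))\ge f_-$. This proves (a).

Consider now a motion at a force $f\le f_+$ that starts from heights at most
zero and reaches a surface $z$ with $\bar z\le H$. Put
$w=\max(\bar z+2\Delta,\Delta)$. The surface $U(w)$ lies above the initial
one. The mean height only increases, so throughout the motion the term
$f+\mu\bar z$ of Eq.~(\ref{split}) is at most $f_L+\mu w$. By the contact rule,
a cell that touches $U(w)$ has $F_x\le0$ and cannot cross it. For the Langevin
rule, this is the comparison principle for cooperative differential
equations. Hence
\begin{equation}
\max_xz_x\le\max(\bar z+3\Delta,\,2\Delta).
\label{high}
\end{equation}
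In the same way, the contact rule for $K$ shows that a surface pinned at $f$
cannot be crossed by a motion at force $f$.

For (b), if $f\le f_-$ the motion cannot cross $U(\Delta)$, so
$0\le z\le2\Delta$. If $f>f_-$, then $f<f_+$ by (a), and Eqs.~(\ref{low}) and
(\ref{high}) give $W\le5\Delta$.

For (c), no visited surface with $\bar z\le H$ is pinned at $f_+$. Each step is
therefore a motion with positive force at drive $f_+$, and Eq.~(\ref{high})
applies. Let $z$ be a visited surface with $7\Delta\le\bar z\le H$, and put
$w=\bar z-2\Delta$. The surface $U(w)$ lies above the initial one and has a
mean below $\bar z$, so it has been crossed. Let $z'$ be the surface just
before the first crossing, which occurs at a cell $x$.

Since $U(w)$ is pinned at $f_-$, so is $z'$. Otherwise the step would be a
motion at force $f_-$ and could not cross. Steps have length at most
$1\le\Delta$, so $z'_x\ge w-2\Delta\ge3\Delta$. Equation~(\ref{high}) for $z'$
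then gives $\bar z'\ge w-5\Delta$, and Eq.~(\ref{low}) gives
\[
z\ge z'\ge w-7\Delta=\bar z-9\Delta .
\]
With Eq.~(\ref{high}) for $z$, we get $W\le12\Delta$. Finally, if the initial
heights are in $[-1,0]$ and $\bar z<7\Delta$, then $-1\le z\le10\Delta$ by
Eq.~(\ref{high}). This completes the proof.

In conclusion, the quenched Langevin model of stylolites has $\zeta_1=0$ in
three dimensions, for bounded short range disorder of any strength. Its
amplitude is at most of order $\ln^2L$, and its threshold force is fixed to
within $(\ln^2L)/L$. We have not reached the power $1/3$ of the logarithm
predicted by the renormalization group, and we obtain no new estimate of
$\zeta_2$. The prefactor $\lambda^{*2}$ in Eq.~(\ref{Delta}) is probably far
from optimal, so the theorem does not exclude an apparent exponent over a
limited range of scales. It does exclude $\zeta_1\approx0.5$ as a scaling law
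of this model. A true power law above $\lambda^*$ needs a further ingredient.
Persistent correlated heterogeneities are one possibility. In that case
Eq.~(\ref{inherit}) shows that the stress is recorded through the filter
$1/K(q)$, while the exponent is set by the fabric of the rock.

\end{document}
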